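# Phantom Dark Energy as a Stable Time Crystal: A No-Go Theorem and a Sharp Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter we determine when phantom dark energy can be a stable time crystal of a Horndeski scalar field. In the class with luminal gravitational waves it never can, because the absence of ghost and gradient instabilities forces each swing of the field to be shorter than the last. In the full class, a periodic equation of state with mean $\bar w\le-1$ belongs to a stable time crystal if and only if $\bar w>-5/3$. The crystals we construct are attractors, with a subluminal sound speed and a tensor speed arbitrarily close to that of light. Their linear perturbations are bounded uniformly in wavelength.

***Introduction -*** A dark energy field that keeps oscillating despite Hubble friction is a cosmological time crystal [1,2]. Mersini-Houghton [3] has proposed that, for non-canonical Lagrangians $p(\phi,X)$, time crystals and phantom dark energy are equivalent, are stable up to the Big Rip, and have sound speed $c_s^2\ge1$.

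Stability is the difficulty. The crystals of [3] have $p_X<0$ and $\rho_X<0$, so $c_s^2=p_X/\rho_X$ is positive only because the fluctuation is a ghost (see the exchange [4,5]). Easson and Vikman [6] proved that no limit cycle of a $p(\phi,X)$ theory is healthy, and left Horndeski theories [9] open. Easson and Manton [7] and Li and Piao [8] removed the gradient instability with operators whose coefficients are chosen as functions of time in unitary gauge. That gauge fails whenever the field turns around, and neither work gives a covariant Lagrangian. The cycles of [2,6–8] also average to $w=-1$, so none ends in a Big Rip.

Here we treat all Horndeski theories whose functions $K,G_3,G_4,G_5$ are smooth in $(\phi,X)$. The universe is flat and expanding, and other matter has diluted away. Let $N=\ln a$ and $w=-1-2\dot H/3H^2$, and let $M$ be the effective Planck mass squared. A *turning point* is a zero of $\dot\phi$, and a *swing* is the motion between consecutive turning points.

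A *time crystal* is a solution, defined for all $N\ge0$, in which $\dot\phi$ changes sign, $w$ and $M$ have a period $\Delta$ in $N$, and the oscillation is undamped:

$$\phi(N+\Delta)=\mu\,\phi(N),\qquad \mu\ge1 .$$

If $\bar w$ is the mean of $w$ over $N$, then in each period $H$ is multiplied by

$$\lambda=e^{q\Delta},\qquad q=-\tfrac32(1+\bar w). \tag{1}$$

The limit cycles of [2] are the case $\mu=\lambda=1$. For $\bar w<-1$ there is a Big Rip. We call a solution *stable* if it has no ghost or gradient instability, and we prove three statements.

**(I)** Let $G_4=G_4(\phi)$ and $G_5=0$. On a ghost-free solution with $c_s^2\ge0$, every swing covers a strictly shorter field range than the preceding one, unless $c_s\equiv0$ on both. Hence this class has no stable time crystal.

**(II)** A smooth periodic function $w(N)$ with $\bar w\le-1$ is the equation of state of a stable Horndeski time crystal if and only if $\bar w>-5/3$. For any $\epsilon\in(0,1)$ the crystal can be chosen with $G_5=0$, $0<c_s<1$ and tensor speed $|c_T^2-1|<\epsilon$. If $1+w$ changes sign, one can also have $c_T\le1$.

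**(III)** The crystals constructed for (II) attract nearby homogeneous solutions, and their scalar and tensor modes are bounded uniformly in time and wavenumber.

The class in (I) contains the models of [2,3,6] and all of kinetic gravity braiding [11]. In particular, the stabilization in [8] cannot come from a smooth Lagrangian $K-G_3\Box\phi$.

***Phantom Dark Energy -*** We begin with the restrictions that stability imposes. Write $v=\dot\phi$, so that $X=v^2/2$. We use the quadratic actions of Ref. [10], Eqs. (4.3) and (4.31)–(4.33). Tensor modes have kinetic coefficient $M=\mathcal G_T$ and gradient coefficient $f=\mathcal F_T$. The curvature perturbation has the action

$$S=\int dt\,d^3x\;a^3\,\frac{M^2X}{\Theta^2}\Big[D\dot\zeta^2-\frac{C}{a^2}(\nabla\zeta)^2\Big], \tag{2}$$

where

$$XD=\Sigma+\frac{3\Theta^2}{M},\qquad XC=H\Theta-\dot\Theta+\frac{2\Theta\dot M}{M}-\frac{f\Theta^2}{M^2}. \tag{3}$$

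Here $\Theta=-\mathcal E_H/6$ and $\Sigma=(v\mathcal E_v+H\mathcal E_H)/2$, and $\mathcal E(\phi,v,H)=0$ is the Friedmann constraint. Ghost-free means $M,D>0$. Stable means $M,D,f,C>0$, including the limits at turning points. The speeds are $c_s^2=C/D$ and $c_T^2=f/M$.

At a turning point the formulas of [10] give $M=f=2G_4$, $\Theta=MH$ and $3MH^2=-K(\phi,0)$. The last relation shows that $\mu=1$ forces $\lambda=1$. This is why the definition must allow a growing amplitude.

With $\vartheta=\Theta/M^2$, Eq. (3) becomes

$$\frac{d}{dt}\frac{\vartheta}{a}=-\frac1a\Big(f\vartheta^2+\frac{XC}{M^2}\Big). \tag{4}$$

This is the monotonicity behind the no-go theorems for non-singular cosmologies [12]. We apply it at turning points, where $\vartheta=H/M>0$. If $f>0$ and $C\ge0$, then $\Theta>0$ at all times before a turning point, and $H/aM$ decreases strictly from each turning point to the next. Comparing turning points one period apart gives $e^{(q-1)\Delta}<1$. Thus $q<1$, or $\bar w>-5/3$, which is the necessity in (II).

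From now on $G_5=0$. The background equations of [10] then follow from the Lagrangian $a^3L$, with

$$L=P+6Hg-3MH^2, \tag{5}$$

$$f=2G_4,\qquad M=f-vf_v,\qquad g=\tilde g-\tfrac12vf_\phi,$$

$$\tilde g=\int_0^vXG_{3X}\,dv,\qquad P=K-2XG_{3\phi}+2v\tilde g_\phi .$$

The functions $P,f$ are even in $v$, while $\tilde g$ is odd and $O(v^3)$. Conversely, every smooth triple with these properties gives smooth $K,G_3,G_4$, because a smooth even function of $v$ is a smooth function of $X$.

With $h=-L_H/6=MH-g$, the equations of motion are $\mathcal E=\mathcal P=\mathcal Q=0$, where

$$\mathcal E=vL_v+HL_H-L,\qquad \mathcal P=L-HL_H+2\dot h,\qquad \mathcal Q=\dot L_v+3HL_v-L_\phi . \tag{6}$$

They satisfy $v\mathcal Q=\dot{\mathcal E}+3H(\mathcal E+\mathcal P)$. We also have

$$\Theta=MH+vh_v,\qquad D=L_{vv}+\frac{6h_v^2}{M},\qquad 2\dot h=-vL_v , \tag{7}$$

where the last relation holds on solutions.

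The Hessian of $L$ in $(v,H)$ has determinant $-6MD$, so the equations are regular on a ghost-free solution. If $v=\dot v=0$ at some time, Eq. (7) gives $\dot H=0$, and the solution is an equilibrium. Turning points of an oscillating solution are therefore simple zeros of $v$.

The coefficient $C$ is smooth through them. Indeed $\Theta=h+vHM_v+O(v^3)$, so up to $O(v^2)$

$$\dot\Theta=\tfrac32Hf_\phi v+2HM_v\dot v,\qquad \frac{2\Theta\dot M}{M}=2H(f_\phi v+M_v\dot v),\qquad H\Theta-\frac{f\Theta^2}{M^2}=-\tfrac12Hf_\phi v .$$

These terms cancel in Eq. (3), which leaves $XC=O(v^2)$.

We now prove (I). Here $M=f=f(\phi)$, and the constraint reads

$$3\Theta^2=E(\phi,X)\equiv f\,(vP_v-P)+3v^2g_v^2 .$$

The right side is even in $v$, and $\Theta>0$ on every swing. Hence $\Theta=\sqrt{E/3}$ is a single smooth function of $(\phi,X)$, whichever way the field moves. Eq. (7) gives

$$fD=E_X+6\Theta g_{vv}.$$

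The last term is odd in $v$. So if the solution passes through a point $(\phi,X)$ in both directions, or turns around there, $D>0$ implies $E_X>0$, and thus $\Theta_X>0$.

Near such a point, divide the expression for $XC$ in Eq. (3) by $v$ and use $\ddot\phi=dX/d\phi$. The result is

$$\frac{dX}{d\phi}=Y(\phi,X)-\frac{vC}{2\Theta_X},\qquad Y=\frac{1}{\Theta_X}\Big[\frac{\Theta\,(g_v+2f_\phi)}{f}-\Theta_\phi\Big]. \tag{8}$$

Since $g_v$ is even, $Y$ is the same smooth function for both directions of motion. The term $vC$ therefore acts as pure friction.

Consider two consecutive swings. Reflecting $\phi$ if necessary, let them meet at a minimum $\phi_0$, and let $[\phi_0,\phi_1]$ be their common range. Put $y(\phi)=X_{\rm in}-X_{\rm out}$. The incoming swing has $v<0$ and the outgoing swing has $v>0$. Near any zero of $y$, Eq. (8) gives

$$\frac{dy}{d\phi}=\kappa(\phi)\,y+\sum_{\rm in,\,out}\frac{|v|\,C}{2\Theta_X},$$

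with $\kappa$ continuous. Thus $y\,e^{-\int\kappa\,d\phi}$ is non-decreasing near every zero of $y$. Since $y(\phi_0)=0$, it follows that $y\ge0$, and that $y$ cannot return to zero once it is positive.

If $y(\phi_1)>0$, the outgoing swing is the one that stops at $\phi_1$, and it is strictly shorter. If $y(\phi_1)=0$, then $y\equiv0$, the swings have equal length, and $C\equiv0$ on both. In a time crystal the lengths are multiplied by $\mu\ge1$ in each period. A ghost-free crystal in this class must therefore have $c_s^2<0$ somewhere, or $c_s\equiv0$. This proves (I).

***Time Crystals -*** We now prove the sufficiency in (II). The given $w(N)$ fixes $H(t)$ up to a choice of units, and $0\le q<1$.

For a monotonic field, reconstructing a Lagrangian from a chosen history is standard [13]. An oscillating field poses a new problem. Its orbit in the $(\phi,X)$ plane has cusps at the turning points, and it can cross itself. At a crossing, one Lagrangian must serve two different times. We solve the equations at these *special points* first and then join the pieces.

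*The orbit.* If $\lambda=1$, $H$ has a period $T$ in cosmic time, and we put $s=2\pi t/T$. If $\lambda>1$, we put $s=-2\pi\log_\lambda(t_*-t)$, where $t_*$ is the time of the Big Rip. In both cases $s$ increases by $2\pi$ per period. Start from

$$\phi=e^{\gamma s}\cos(s-s_0),\qquad \gamma=\frac{\ln\lambda}{2\pi},$$

which has $\mu=\lambda$. All choices below are made in one period and copied to the others by the scaling

$$(\phi,v,H,L,f)\to(\lambda\phi,\ \lambda^2v,\ \lambda H,\ \lambda^2L,\ f). \tag{9}$$

For $\lambda>1$, both $\dot s$ and $\phi_s^2+(1+\gamma^2)\phi^2$ increase strictly. The field therefore revisits each value at a higher speed, and this orbit has no crossings.

Near each turning time $t_j$, add to $\phi$ a multiple of $(t-t_j)^3$, cut off smoothly at $|t-t_j|\sim\delta$, so that

$$\dddot\phi=-\tfrac32H\ddot\phi\quad\text{at }t_j. \tag{10}$$

This change tends to zero in $C^2$ as $\delta\to0$, so it creates no turning points. The two branches at each cusp now separate as $|X_{\rm in}-X_{\rm out}|\sim|\phi-\phi(t_j)|^{3/2}$. For $\lambda>1$, compactness and the absence of crossings in the original orbit show that every crossing pairs two times on opposite sides of some $t_j$. These times approach $t_j$ as $\delta\to0$.

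Next, on one of each pair of crossing swings, add $c_0+c_1t$ times a bump function that equals one near the crossing times. By Sard's theorem, for almost all small $c_0,c_1$ the two accelerations differ at every crossing. There are then finitely many special points per period.

We assign a value of $\vartheta$ to each of them. For $\lambda=1$ take $\vartheta=1$. For $\lambda>1$ take $\vartheta=a(t_j)^q$ at $t_j$ and at the crossings near it. Because $q<1$, for small $\delta$ the quantity

$$\xi=a/\vartheta$$

increases strictly along the sequence of special times.

*Turning points.* Measure $t$ and $\phi$ from the turning point. Put $\alpha=\ddot\phi(0)$ and $M_0=H_0/\vartheta$, where $H_0=H(0)$. By Eq. (10),

$$\alpha\phi=X+\frac{Hv^3}{2\alpha}+O(t^4) \tag{11}$$

on the orbit. Begin with

$$P=-3M_0H_0^2,\qquad f=M_0\big(1-2\dot H_0\phi/\alpha\big),\qquad \tilde g=0 .$$

This gives the assigned $\vartheta$, with $\mathcal E=O(t^2)$ and $\mathcal P=O(t)$.

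Both $\mathcal E$ and $\mathcal P$ are linear in $L$. Suppose $\mathcal E=O(t^n)$ and $\mathcal P=O(t^{n-1})$ with $n\ge2$. The following terms have the form (5), and they cancel the two leading errors.

- For even $n$, the term $H^2v^n$ changes $\mathcal P$ by $-\frac23nH\alpha v^{n-1}$ at leading order. The term $v^n$ then changes $\mathcal E$ by $(n-1)v^n$, and $\mathcal P$ only by $O(t^n)$.
- For odd $n$, the term $Hv^n$ changes $\mathcal P$ by $-\frac13n\alpha v^{n-1}$ at leading order. The term $Hv^{n-2}(2\alpha\phi-v^2)$ then changes $\mathcal E$ by $-2Hv^n+O(t^{n+1})$, and $\mathcal P$ only by $O(t^n)$. For $n=3$ it must be accompanied by $\alpha H^2\phi^2$ to keep $\tilde g=O(v^3)$. This addition does not affect the orders in question.

After the step $n=3$, we also add $A$ times

$$L_*=X+\alpha\phi+\frac H4\Big(10\phi v-\frac{v^3}{\alpha}\Big)+\frac54H^2\phi^2 ,$$

which again has the form (5). By Eq. (11), $L_*$ contributes $O(t^4)$ to $\mathcal E$ and $O(t^3)$ to $\mathcal P$, so the induction can continue. It contributes $-v^3/12\alpha+O(t^4)$ to $\Theta$, and $O(t^4)$ to $M$ and $f$. Eqs. (3) and (7) then give

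$$D(0)\to D(0)+A,\qquad C(0)\to C(0)+A/2 .$$

The steps $n\ge4$ leave these values unchanged. For large $A$ we thus have $0<C<D$ at the turning point, where also $c_T=1$.

By Borel's lemma, the resulting formal series are the Taylor series of smooth functions $P,f,\tilde g$ with the required parity. For these functions, $\mathcal E$ and $\mathcal P$ vanish to all orders at $t=0$.

*Crossings.* The reversal $(t,v,H)\to(-t,-v,-H)$ preserves $L$, the equations, $C$ and $D$, and it flips $\Theta$. Apply it to the passage with $v<0$. We then have two curves through the same point $(\phi,v)$ with $v>0$. Their Hubble rates are $\eta_1>0>\eta_2$, and their accelerations are $\alpha_1\ne\alpha_2$.

Near $v>0$, parity imposes no restriction. Each Taylor coefficient $L_{ij}=\partial_\phi^i\partial_v^jL$ at the crossing is therefore an arbitrary quadratic polynomial in $H$. The value of $f$ there is also free, since $f$ is obtained by integrating $f-vf_v=M$.

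Put $\Pi(H)=(H-\eta_1)(H-\eta_2)$. Choose $L_{00}=-3H^2$ and $f=1-\epsilon/2$, and choose $L_{01}$ so that

$$\mathcal E=-\frac{6\vartheta\,\Pi(H)}{\eta_1-\eta_2}.$$

Both curves then satisfy the constraint at the crossing, with $M=1$ and $\Theta=\pm\vartheta$ as assigned. Choose the values $L_{02}(\eta_i)$ so that $D=1$ on both curves. Set all other $L_{ij}$ with $j\ge2$ to zero.

The remaining equations are triangular. On curve $i$, at the crossing,

$$\frac{d^n\mathcal P}{dt^n}=-\tfrac13v^{n+1}\,\partial_HL_{n+1,0}(\eta_i)+\dots,\qquad \frac{d^n\mathcal Q}{dt^n}=v^{n+1}L_{n+1,1}(\eta_i)+\dots$$

The omitted terms contain only coefficients with at most $n$ derivatives in $\phi$ and, in the second equation, $L_{n+1,0}$. As $\eta_1\ne\eta_2$, we can solve these equations successively for $n=0,1,\dots$.

After the step $n=0$, we may still add $r_1\Pi$ to $L_{11}$ and $r_2\Pi$ to $L_{02}$. This preserves all the conditions imposed so far. In the expression for $XC$ it changes only $\dot\Theta$, which on curve $i$ shifts by

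$$-\frac v6\,(vr_1+\alpha_ir_2)\,\Pi'(\eta_i). \tag{12}$$

Since $\alpha_1\ne\alpha_2$, we can choose $r_1,r_2$ so that $C=1/2$ on both curves. The later steps do not change $C$ or $D$.

This is where the construction escapes (I). The parameters $r_1,r_2$ shift $M_{\phi v}$ and $M_{vv}$, which vanish when $G_4=G_4(\phi)$.

Borel's lemma again gives smooth functions, which we extend to $v<0$ by parity. Both $\mathcal P$ and $\mathcal Q$ vanish to all orders at the crossing. So does $\mathcal E$, by the identity below Eq. (6).

*Exact local solutions.* Near either kind of special point the orbit has two branches $X_\pm(\phi)$. Add to $P$ the cubic polynomial in $X$, with coefficients depending on $\phi$, that satisfies

$$\delta P=-\mathcal P,\qquad \delta P_X=-(\mathcal E+\mathcal P)/v^2$$

on both branches. This cancels $\mathcal E$ and $\mathcal P$ exactly.

The interpolation divides by at most $(X_+-X_-)^3$, which vanishes only as a power of the distance in $\phi$ from the special point. The derivatives of $t(\phi)$ and $X_\pm(\phi)$ grow at most as powers, while the data vanish to all orders. The coefficients are therefore smooth and vanish to all orders at the special point. Beyond a turning value of $\phi$ we set them to zero.

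No Taylor coefficient has changed. Near every special time we now have an exact stable solution with $c_s<1$ and $|c_T^2-1|<\epsilon$.

*Joining the pieces.* Eq. (4) can be written

$$\frac{\dot\xi}{a}=f+\frac{XC}{M^2\vartheta^2}. \tag{13}$$

Each local $\xi$ is positive and increasing, and its values at the special times are in increasing order. We can therefore extend it to a smooth function with $\dot\xi>0$ at all times.

Next extend $f(t)$ so that $0<f<\dot\xi/a$, and $M(t)$ so that $|f/M-1|<\epsilon$. Set $\Theta=aM^2/\xi$. Eq. (13) then gives $C>0$, and we extend $D(t)$ so that $D>C$.

It remains to realize these functions of time by a Lagrangian. Cut off the local $P$, $f-1$ and $\tilde g$ with bump functions even in $v$, and add them. The rest of the orbit consists of arcs $v=v(\phi)\ne0$ that have disjoint tubular neighborhoods in the $(\phi,X)$ plane.

Inside a tube, adding $c(\phi)\,[v-v(\phi)]^j$ with a cutoff prescribes the $j$-th $v$-derivative of a function on the arc and preserves the lower ones. In this order we adjust:

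1. $f$ and $f_v$, to obtain $f(t)$ and $M(t)$;
2. $g_v$, to obtain $\Theta(t)$;
3. $P$ and $P_v$, to obtain $\mathcal P=0$ and $\mathcal E=0$;
4. $P_{vv}$, to obtain $D(t)$.

No adjustment disturbs an earlier one, and each vanishes near the special points. Extend them by parity. For $\lambda>1$ the copies under (9) that are needed for $N\ge0$ recede to infinity, so the functions are smooth on the whole plane. Finally, $\mathcal Q=0$ follows from the identity below Eq. (6) and continuity. We have obtained a stable time crystal with exactly the prescribed $w(N)$.

For the last assertion of (II), the step $n=2$ at a turning point gives

$$c_T^2=1+\frac{2\ddot H+5H\dot H}{2H\alpha^2}\,v^2+O(t^3).$$

If $1+w$ changes sign, then $a^{5/2}\dot H$ decreases somewhere, and there the numerator is negative. Take $\Delta$ to be twice the period of $w$, and choose $s_0$ so that all turning points occur at such a phase. Then $c_T\le1$ near every special point, and we can keep $f\le M$ when joining. This completes the proof of (II).

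***Stability of Time Crystals -*** Positive $C$ and $D$ do not by themselves exclude parametric resonance or a repelling orbit. We now rule out both.

A homogeneous perturbation obeys the linearized constraint $v\,\delta L_v-6H\delta h-L_\phi\delta\phi=0$. Together with $2\dot h=-vL_v$ and $\mathcal Q=0$, this gives

$$\frac{d}{dt}\Big[a^3\,(2\delta h+L_v\delta\phi)\Big]=0 .$$

The variables $(\phi,L_v,h)$ are local coordinates, because $MD\ne0$. Where $v\neq0$, the linear form in parentheses is non-zero on the two-dimensional constraint surface and vanishes along the orbit. It therefore measures the transverse displacement.

Relative to the scaling (9), this displacement is multiplied by $e^{-3\Delta}/\lambda<1$ in each period. The return map is a local contraction, so the crystal is an attractor.

For inhomogeneous modes, let a prime denote $d/dN$. The function $\sigma=a^{-q}\phi'$ is periodic with simple zeros. The variable $u=\sigma\zeta$ is, up to sign, the flat-gauge field perturbation divided by the amplitude $a^q$ of the crystal. Eq. (2) gives

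$$(Wu')'+\Big[W\omega^2-\frac{(W\sigma')'}{\sigma}\Big]u=0,\qquad W=\frac{a^3HM^2XD}{\Theta^2\sigma^2},\qquad \omega=\frac{c_sk}{aH}. \tag{14}$$

Here $W/a^{3+q}$ and $\omega a^{1+q}/k$ are smooth, positive, periodic and independent of $k$.

We must check that Eq. (14) is regular at turning points, that is, that $(W\sigma')'=0$ there. This says that the differential

$$\frac{dN}{W\sigma^2}=\frac{\Theta^2\,dt}{a^3M^2XD}$$

has no simple pole term. Since $\dot M=\dot\Theta=0$ at $v=0$, the condition is $d(a^3D\ddot\phi)/dt=0$.

To verify it, use the Routhian $\mathcal R(\phi,v,h)=L+6hH$, for which $\mathcal R_v=L_v$, $\mathcal R_h=6H$ and $\mathcal R_{vv}=D$. The field equation becomes

$$D\ddot\phi+v\big(\mathcal R_{v\phi}-\tfrac12\mathcal R_v\mathcal R_{vh}\big)+\tfrac12\mathcal R_h\mathcal R_v-\mathcal R_\phi=0 .$$

Differentiate at $v=0$, where $\dot\phi=\dot h=0$. The mixed derivatives cancel and leave $d(D\ddot\phi)/dt+3HD\ddot\phi=0$, as required.

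While $k\ge a^{1+q}$, put $u=\psi/\sqrt{W\omega}$ and $d\tau=\omega\,dN$. Eq. (14) becomes

$$\psi_{\tau\tau}+[1+O(\omega^{-2})]\,\psi=0 .$$

Over this range $\int\omega^{-2}d\tau=\int dN/\omega$ is bounded independently of $k$. By Gronwall's inequality, $\psi^2+\psi_\tau^2$ changes by at most a fixed factor. Since $W\omega$ is $ka^2$ times a periodic function, the amplitude of $u$ decays as $1/a$.

For $k\le a^{1+q}$ we compare with the equation for $k=0$, which has periodic coefficients after division by $W$. It has the periodic solution $u=\sigma$, and its Wronskian is proportional to $1/W$. Its Floquet multipliers are thus $1$ and $e^{-(3+q)\Delta}$, so its forward propagator is bounded. The integral $\int\omega^2dN$ over this range is again bounded independently of $k$.

A second use of Gronwall's inequality gives

$$u^2+\frac{u'^2}{1+\omega^2}\le B\,\Big[u^2+\frac{u'^2}{1+\omega^2}\Big]_{N=0} \tag{15}$$

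for all $N\ge0$ and all $k$, with a single constant $B$. Tensor modes obey Eq. (14) with $\sigma=1$, $W=a^3HM$ and $c_T$ in place of $c_s$, so the same bound holds for them. This proves (III).

***Conclusions -*** The correspondence proposed in [3] holds in a precise form, but outside the class of Lagrangians for which it was proposed. With $G_4=G_4(\phi)$ and $G_5=0$, every stable oscillation is damped. Once $G_4$ may depend on $X$, every periodic equation of state with $-5/3<\bar w\le-1$ is that of a stable, attracting time crystal. This includes every constant phantom value $w>-5/3$, for which the field oscillates infinitely often before the Big Rip. No Horndeski theory has a stable crystal with $\bar w\le-5/3$. All the crystals we construct have $c_s<1$, so $c_s^2\ge1$ is not a signature of crystalline dark energy.

The Lagrangians are smooth but built for the purpose, and their Planck mass oscillates. We have not addressed strong coupling, nonlinear inhomogeneous perturbations, or agreement with data in the presence of matter. Fields that wind around a circle without turning are also outside our statements.
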